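\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}(\mathbb{C})}

\begin{document}

\begin{frontmatter}

\title{Hypercyclic and supercyclic subspaces for extended eigenoperators of the differentiation operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the differentiation operator on the space of entire functions, and let $L$ be an operator with $DL=\lambda LD$. Gonz\'alez, Le\'on-Saavedra and Romero de la Rosa determined when $L$ has a hypercyclic subspace, when it is supercyclic, and when it has a supercyclic subspace. We give a short, self-contained proof of the three characterizations.
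\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $T$ be a continuous linear operator on the Fr\'echet space $\HC$ of entire functions. A function $f$ is \emph{hypercyclic} for $T$ when its orbit $\{T^nf:n\geq0\}$ is dense, and \emph{supercyclic} when its projective orbit $\{\mu T^nf:\mu\in\C,\ n\geq 0\}$ is dense. We write $HC$ and $SC$ for the classes of operators that admit such functions. A \emph{hypercyclic (supercyclic) subspace} is a closed subspace of infinite dimension consisting, apart from $0$, of hypercyclic (supercyclic) functions. The operators that have one form the class $HC_\infty$ ($SC_\infty$).

The non-scalar operators commuting with $D$ are hypercyclic by a theorem of Godefroy and Shapiro \cite{GS}, and they belong to $HC_\infty$ by the work of Petersson \cite{Pe}, Shkarin \cite{Sh} and Menet \cite{Me}. More generally, an operator $L\neq0$ with $DL=\lambda LD$ is called an \emph{extended $\lambda$-eigenoperator} of $D$. The operators $f\mapsto f'(\lambda z+b)$ of Aron and Markose \cite{AM} are examples. We assume throughout that $\lambda\neq 0,1$; Remark~\ref{excluded} deals with these two values. Then
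$$
L=R_\lambda\phi(D),\qquad R_\lambda f(z)=f(\lambda z),
$$
where $\phi\neq0$ is an entire function of exponential type. Bensaid, Gonz\'alez, Le\'on-Saavedra and Romero de la Rosa \cite{BGLR} showed that $L\in HC$ exactly when $|\lambda|\geq1$ and $\phi$ has a zero. This leads to the following question.

\begin{quote}
{\bf Question.} For which $\lambda$ and $\phi$ does $L$ belong to $HC_\infty$, to $SC$, or to $SC_\infty$?
\end{quote}

Gonz\'alez, Le\'on-Saavedra and Romero de la Rosa \cite{GLR} answered it with three theorems.
\medskip

{\bf Main result 1.} {\it $L\in HC_\infty$ if and only if either $|\lambda|=1$ and $\phi$ has a zero, or $|\lambda|>1$ and $\phi$ has infinitely many zeros.}
\medskip

{\bf Main result 2.} {\it $L\in SC\setminus HC$ if and only if $0<|\lambda|<1$ and $\phi(0)=0$.}
\medskip

{\bf Main result 3.} {\it $L\in SC_\infty\setminus HC_\infty$ if and only if $0<|\lambda|<1$ and $\phi(0)=0$.}
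\medskip

Our aim is to give a simpler proof of all three. Table~\ref{table} lists the cases.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Case & Conclusion & Proved in\\
\hline
$\phi$ has no zeros & $L\notin SC$ & \ref{easy}\\
$|\lambda|=1$, $\phi$ has a zero & $L\in HC_\infty$ & \ref{count}, \ref{contour}\\
$|\lambda|>1$, infinitely many zeros & $L\in HC_\infty$ & \ref{count}, \ref{contour}\\
$|\lambda|>1$, finite non-empty zero set & $L\in HC\setminus SC_\infty$ & \ref{contour}, \ref{growth}\\
$|\lambda|<1$, $\phi(0)=0$ & $L\in SC_\infty\setminus HC$ & \ref{count}, \ref{easy}, \ref{scalars}\\
$|\lambda|<1$, $\phi(0)\neq0$ & $L\notin SC$ & \ref{ball}\\
\hline
\end{tabular}
\caption{The dynamics of $L=R_\lambda\phi(D)$}
\label{table}
\end{table}

The simplification comes from three observations.

\begin{enumerate}
\item If $L$ has a non-trivial kernel, the orbit of a supercyclic function cannot be increasing in a continuous norm. When $|\lambda|>1$ and $\phi$ is a non-constant polynomial, every closed subspace of infinite dimension contains a function with such an orbit. This replaces both non-existence theorems for subspaces in \cite{GLR}. Their proofs use three lemmas estimating $L^n$, an almost orthogonality lemma and a criterion of Menet.

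\item When $|\lambda|<1$ and $\phi(0)=1$, the operator $L$ fixes the constant $1$ and is a contraction for a suitable norm. An orbit that comes close to $1$ therefore stays close to it. This replaces the iterated integrals, multinomial estimates and eigenvector expansions used in \cite{GLR} to exclude supercyclicity.

\item When $|\lambda|\leq1$ and $\phi$ is a polynomial, counting dimensions produces the subspace required by the basic criterion of Montes. The lacunary series of \cite{GLR} and the refined existence criterion of \cite{Me}, which depends on basic sequences, are not needed.
\end{enumerate}

We do not assume the hypercyclicity theorem of \cite{BGLR}, on which \cite{GLR} relies: we recover it with one contour integral. Beyond elementary complex analysis, the proofs use only Baire's theorem and Hadamard's factorization theorem. From \cite{GLR} we keep the reduction to polynomial symbols, the use of $\ker L$ when $\phi$ has infinitely many zeros, and the idea of bounding $L^n$ from below on functions with a zero of high order.

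Section~\ref{s2} collects the tools. Main results 1, 2 and 3 are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}, respectively.

\section{Preliminary results}\label{s2}

For $f(z)=\sum_k a_k(f)z^k$ and $r>0$ put $\rho_r(f)=\sum_k|a_k(f)|r^k$. These norms define the topology of $\HC$. The subspace $E_N=z^N\HC$ is closed and has codimension $N$. Comparing coefficients gives
\begin{equation}\label{flat}
\rho_r(f)\leq 2^{-N}\rho_{2r}(f),\qquad \rho_r(f')\geq \frac Nr\,\rho_r(f)\qquad (f\in E_N).
\end{equation}
If $\theta$ is entire of exponential type, there are $A,B>0$ with $|\theta^{(k)}(0)|\leq AB^k$ for all $k\geq0$. If $\theta$ is a polynomial, any $B>0$ will do for a suitable $A$. For every $\omega\neq0$, Taylor's formula for $s\mapsto\rho_s(f)$ yields
\begin{equation}\label{upper}
\rho_r\big(R_\omega\theta(D)f\big)\leq A\sum_{k\geq0}\frac{B^k}{k!}\,\rho_{|\omega|r}(f^{(k)})=A\,\rho_{|\omega|r+B}(f).
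\end{equation}

Let $e_w(z)=e^{wz}$. For each $\delta>0$ the functions $e_w$ with $|w|\leq\delta$ span a dense subspace, since their derivatives with respect to $w$ at $0$ are the monomials. The function $Le_w$ solves $y'=\lambda wy$. Hence $Le_w=\phi(w)e_{\lambda w}$, where $\phi(w)=(Le_w)(0)$ is entire of exponential type by the continuity of $L$. This is the factorization $L=R_\lambda\phi(D)$ of \cite{BGLR}. By iteration,
\begin{equation}\label{powers}
L^ne_w=\Phi_n(w)e_{\lambda^nw},\quad L^n=R_{\lambda^n}\Phi_n(D),\quad\text{where }\ \Phi_n(w)=\prod_{j=0}^{n-1}\phi(\lambda^jw).
\end{equation}

\begin{remark}\label{reduction}
If $\phi$ has finitely many zeros, Hadamard's theorem gives $\phi(w)=P(w)e^{bw}$ with $P$ a polynomial. Let $\tau f(z)=f(z+b/(1-\lambda))$. Then $\tau L\tau^{-1}e_w=P(w)e_{\lambda w}$, so $L$ is similar to $R_\lambda P(D)$. Our four classes are invariant under similarity, and $P$ has the same zeros as $\phi$. So we may always assume that $\phi$ is a polynomial or has infinitely many zeros.
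\end{remark}

We say that a sequence $(T_n)$ of operators on $\HC$ \emph{satisfies} (H) if there are dense subspaces $X_0$ and $Y_0$ such that
\begin{itemize}
\item for each $x\in X_0$ we have $T_nx=0$ for all large $n$;
\item for each $y\in Y_0$ there are $h_n\to0$ with $T_nh_n=y$.
\end{itemize}
This is a form of the Hypercyclicity Criterion. It passes to subsequences, and its second condition need only be checked on a set spanning $Y_0$.

The next theorem is a special case of the criterion of Montes \cite{Mo}, as extended to Fr\'echet spaces in \cite[Theorem 3.5]{BMP} and \cite{Pe}. For completeness we include a proof, by the method of Chan \cite{Ch}.

\begin{theorem}\label{criterion}
If $(T_n)$ satisfies {\rm (H)}, then $\{T_nf\}$ is dense for some $f$. If moreover $T_n\to0$ pointwise on a closed subspace $M_0$ of infinite dimension, then there is a closed subspace $M$ of infinite dimension such that $\{T_nf\}$ is dense for every $f\in M\setminus\{0\}$.
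\end{theorem}

\begin{proof}
Let $T_n$ act coordinatewise on the separable Fr\'echet space $\mathcal Y$ of sequences $y=(y_k)_{k\geq0}$ in $\HC$ with $\|y\|_r=\sum_k\rho_r(y_k)<\infty$ for all $r$. Given non-empty open sets $U,V\subset\mathcal Y$, take finitely supported $u\in U$ and $v\in V$ with entries in $X_0$ and $Y_0$, respectively. There are $h_n\to0$ in $\mathcal Y$ with $T_nh_n=v$, so $u+h_n\in U\cap T_n^{-1}(V)$ for large $n$. By Baire's theorem, the $y$ for which $\{T_ny\}$ is dense in $\mathcal Y$ form a dense set. Fix such a $y$ with $\|y\|_1\leq1/2$. The first assertion holds with $f=y_0$.

Put $Kf=\sum_ka_k(f)y_k$ and $J=I+K$. From $\rho_r(Kf)\leq\|y\|_r\,\rho_1(f)$ we get $\rho_1(f)\leq2\rho_1(Jf)$, and then $\rho_r(f)\leq\rho_r(Jf)+2\|y\|_r\,\rho_1(Jf)$. So $J$ is an isomorphism onto its range, and $M=J(M_0)$ is closed and of infinite dimension. Let $f\in M_0\setminus\{0\}$. The map $v\mapsto\sum_ka_k(f)v_k$ is continuous from $\mathcal Y$ onto $\HC$ and sends $T_ny$ to $T_nKf$. Hence $\{T_nKf\}$ is dense. Since $T_nf\to0$, so is $\{T_nJf\}$.
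\end{proof}

All our hypercyclic and supercyclic subspaces will come from the next proposition. For constructions of $M_0$ by lacunary series in related settings, see \cite{Sh,BCLP}.

\begin{proposition}\label{count}
Suppose that $\phi$ has infinitely many zeros, or that $\phi$ is a polynomial and $|\lambda|\leq1$. Let $c_n\neq0$ be scalars such that $T_n=c_nL^n$ satisfies {\rm (H)}. Then there is a closed subspace $M$ of infinite dimension such that $\{T_nf\}$ is dense for every $f\in M\setminus\{0\}$.
\end{proposition}

\begin{proof}
In the first case apply Theorem~\ref{criterion} with $M_0=\ker L$, which contains $e_a$ for every zero $a$ of $\phi$.

In the second case, \eqref{powers} and \eqref{upper} with $B=1$ give constants $C_n$ such that $\rho_r(T_nf)\leq C_n\rho_{r+1}(f)$ for all $r$ and $f$. Choose positive integers $N_n$ with $2^{N_n}\geq nC_n$. The closed subspace $F_n=T_n^{-1}(E_{N_n})$ has codimension at most $N_n$, and by \eqref{flat},
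\begin{equation}\label{small}
\rho_r(T_nf)\leq2^{-N_n}\rho_{2r}(T_nf)\leq\frac1n\,\rho_{2r+1}(f)\qquad(f\in F_n,\ r>0).
\end{equation}
The kernels of the $L^n$ increase, and their union is dense by (H). So we can choose $n_1<n_2<\cdots$ with
$$
\dim\ker L^{n_k}\geq k+N_{n_1}+\dots+N_{n_{k-1}}.
$$
Let $M_0=\bigcap_jF_{n_j}$. Since $\ker L^{n_k}\subset F_{n_j}$ for all $j\geq k$, the space $M_0\cap\ker L^{n_k}$ has dimension at least $k$. Thus $M_0$ has infinite dimension, and $T_{n_k}\to0$ on $M_0$ by \eqref{small}. Apply Theorem~\ref{criterion} to $(T_{n_k})$.
\end{proof}

\section{Hypercyclic subspaces of extended eigenoperators}\label{s3}

We first recover the description of the hypercyclic extended eigenoperators. The following statement is essentially the positive half of the main theorem of \cite{BGLR}. Our proof uses integrals of the kind found in P\'olya's representation of functions of exponential type, and it treats all $|\lambda|\geq1$ at once.

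\begin{proposition}\label{contour}
If $|\lambda|\geq1$ and $\phi$ has a zero, then $(L^n)$ satisfies {\rm (H)}. In particular $L\in HC$.
\end{proposition}

\begin{proof}
Write $\phi(w)=(w-a)^m\psi(w)$ with $m\geq1$, $\psi$ entire and $\psi(0)\neq0$; here we take $a=0$ if $\phi(0)=0$. Then $\Phi_n=p_n\Psi_n$, where
$$
p_n(w)=\prod_{j=0}^{n-1}(\lambda^jw-a)^m,\qquad \Psi_n(w)=\prod_{j=0}^{n-1}\psi(\lambda^jw).
$$
Choose $c>0$ and $0<\delta\leq1$ with $|\psi(w)|\geq c$ for $|w|\leq\delta$. Then choose $t$ with $t-|a|\geq\max\{2+2|a|,\,2/c\}$. For $|w|=t$ and $|b|\leq\delta$ we have $|\lambda^jw-a|\geq|\lambda|^j(t-|a|)$ and $|\lambda^jb-a|\leq|\lambda|^j(1+|a|)$. Therefore
\begin{equation}\label{pn}
|p_n(w)|\geq2^n|p_n(b)|\qquad\text{and}\qquad|p_n(w)|\geq(2/c)^n.
\end{equation}
For $|b|\leq\delta$ consider the $\HC$-valued integral
$$
u_{n,b}=\frac1{2\pi i}\int_{|w|=t}\frac{e_w}{(w-b)\,p_n(w)}\,dw .
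$$
By \eqref{powers} and Cauchy's formula, and because $|w-b|\geq t/2$ on the circle,
$$
L^nu_{n,b}=\Psi_n(b)\,e_{\lambda^nb},\qquad \rho_r(u_{n,b})\leq\frac{2e^{tr}}{\min_{|w|=t}|p_n(w)|}.
$$

The functions $e_b-p_n(b)u_{n,b}$ lie in $\ker L^n$, and they tend to $e_b$ by the first inequality in \eqref{pn}. So $X_0=\bigcup_n\ker L^n$ is dense.

Next put $b_n=\lambda^{-n}b$, so that $|\Psi_n(b_n)|\geq c^n$, and let $h_n=u_{n,b_n}/\Psi_n(b_n)$. Then $L^nh_n=e_b$, and $h_n\to0$ by the second inequality in \eqref{pn}. So we can take $Y_0=\operatorname{span}\{e_b:|b|\leq\delta\}$.
\end{proof}

The negative half consists of two known facts, from \cite{BBC} and \cite{BGLR} respectively.

\begin{proposition}\label{easy}
{\rm (a)} If $\phi$ has no zeros, then $L\notin SC$.

{\rm (b)} If $|\lambda|<1$, then $L\notin HC$.
\end{proposition}

\begin{proof}
(a) By Remark~\ref{reduction} we may assume that $L$ is a multiple of $R_\lambda$. The continuous function $g\mapsto g'(0)/g(0)$ maps the open set $\{g:g(0)\neq0\}$ onto $\C$. On the projective orbit of $f$ its only possible values are $\lambda^nf'(0)/f(0)$, and these are not dense.

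(b) Let $A,B$ be as in \eqref{upper} for $\theta=\phi$. Then
\begin{equation}\label{bounded}
\rho_r(Lf)\leq A\rho_r(f)\qquad\text{for }\ r=\frac B{1-|\lambda|}.
\end{equation}
Fix $k$ with $A|\lambda|^k\leq1$. Since $D^kL^n=\lambda^{kn}L^nD^k$, we get $|(L^nf)^{(k)}(0)|\leq\rho_r(f^{(k)})$ for all $n$. So no orbit is dense.
\end{proof}

The remaining negative case is proved directly for supercyclic subspaces, so that it will also serve in Section~\ref{s5}.

\begin{theorem}\label{growth}
If $|\lambda|>1$ and $\phi$ has finitely many zeros, then $L\notin SC_\infty$.
\end{theorem}

\begin{proof}
By Remark~\ref{reduction} and Proposition~\ref{easy}(a) we may assume that $\phi$ is a polynomial with a zero $a$. Let $M$ be a closed subspace of infinite dimension. It suffices to find $f\in M$ such that $(\rho_1(L^nf))_{n\geq0}$ is strictly increasing. Indeed, then $f\neq0$, and its projective orbit misses the open set $\{g:\rho_1(Lg)<\rho_1(g)\}$, which contains $e_a$.

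Fix $n\geq1$ and put $r=|\lambda|^n$. We claim that, on $M\setminus\{0\}$,
$$
\frac{\rho_1(L^kh)}{\rho_r(h)}\quad\text{is bounded if }0\leq k<n,\text{ and unbounded if }k=n.
$$
The first statement is \eqref{upper} for the polynomial $\Phi_k$ with $B=r-|\lambda|^k$. For the second, write $\Phi_n(w)=\gamma\prod_{i=1}^d(w-\zeta_i)$, where $d\geq1$. If $h\in E_N$, then $(D-\zeta)h\in E_{N-1}$, and $\rho_r((D-\zeta)h)\geq(N/r-|\zeta|)\rho_r(h)$ by \eqref{flat}. Hence, for large $N$,
$$
\rho_1(L^nh)=\rho_r(\Phi_n(D)h)\geq|\gamma|\prod_{i=1}^d\Big(\frac{N-d}r-|\zeta_i|\Big)\rho_r(h)\qquad(h\in E_N).
$$
Since $M\cap E_N\neq\{0\}$ for every $N$, the claim follows.

By the claim, $M$ contains functions $h_n$ with
$$
\rho_{|\lambda|^n}(h_n)\leq2^{-n},\qquad\rho_1(L^kh_n)\leq2^{-n}\quad(0\leq k<n),
$$
and with $\rho_1(L^nh_n)$ as large as we wish. Choose them successively so that the sums $s_0=0$, $s_n=h_1+\dots+h_n$ satisfy
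$$
\rho_1(L^ns_n)\geq\rho_1(L^{n-1}s_{n-1})+3.
$$
As $|\lambda|^n\to\infty$, the series $f=\sum_nh_n$ converges in $M$. Moreover $\rho_1(L^n(f-s_n))\leq\sum_{j>n}2^{-j}\leq1$ for all $n\geq0$. Therefore $\rho_1(L^nf)\geq\rho_1(L^{n-1}f)+1$ for all $n\geq1$.
\end{proof}

\begin{proof}[Proof of Main result 1]
The condition is sufficient by Remark~\ref{reduction}, Proposition~\ref{contour}, and Proposition~\ref{count} with $c_n=1$. If it fails, then $\phi$ has no zeros, or $|\lambda|<1$, or $|\lambda|>1$ and $\phi$ has finitely many zeros. In these cases $L\notin HC_\infty$ by Proposition~\ref{easy} and Theorem~\ref{growth}.
\end{proof}

\section{Supercyclicity of extended eigenoperators}\label{s4}

For $|\lambda|<1$ we distinguish two cases, according to the value $\phi(0)$. The first is the standard argument for operators with dense generalized kernel (compare \cite{BBP}).

\begin{proposition}\label{scalars}
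If $\phi(0)=0$, there are $c_n>0$ such that $(c_nL^n)$ satisfies {\rm (H)}. In particular $L\in SC$.
\end{proposition}

\begin{proof}
Let $m\geq1$ be the order of the zero of $\phi$ at $0$, and let $X_0=Y_0$ be the space of polynomials. The operator $L$ annihilates $1,\dots,z^{m-1}$ and sends $z^{k+m}$ to a polynomial of degree exactly $k$. So each polynomial is annihilated by a power of $L$, and $L(Y_0)=Y_0$. Pick $h_{n,k}$ with $L^nh_{n,k}=z^k$, and put $c_n=n\max_{k\leq n}\rho_n(h_{n,k})$. For fixed $k$, the functions $h_{n,k}/c_n$ tend to $0$, and $c_nL^n$ maps them to $z^k$.
\end{proof}

The second case is in the spirit of a theorem of Ansari and Bourdon \cite{AB}, which says that the orbits of a power bounded supercyclic operator on a Banach space of infinite dimension tend to zero. An analogous statement for the backward shift on the Hardy space is proved in \cite{ALR}.

\begin{theorem}\label{ball}
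If $|\lambda|<1$ and $\phi(0)\neq0$, then $L\notin SC$.
\end{theorem}

\begin{proof}
Dividing $L$ by $\phi(0)$, we may assume that $\phi(0)=1$, that is, $L1=1$. Then $|\phi^{(k)}(0)|\leq B^k$ for all $k\geq0$ if $B$ is large, so \eqref{bounded} holds with $A=1$. With $r$ as in \eqref{bounded}, consider the non-empty open sets
$$
U=\{g:\rho_r(g-1)<1/2\},\qquad V=\{g:\rho_r(g-g(0))>|g(0)|\}.
$$
We have $L(U)\subset U$. Every $g\in U$ satisfies $\rho_r(g-g(0))<1/2<|g(0)|$, so no multiple of $g$ lies in $V$.

Suppose that $f$ is supercyclic. Then $\mu L^Nf\in U$ for some $N$ and some $\mu\neq0$. Hence no multiple of $L^nf$ with $n\geq N$ lies in $V$. By density, $V$ is contained in the closed set $\bigcup_{n<N}\C L^nf$. This is impossible, because a finite union of lines has empty interior.
\end{proof}

\begin{proof}[Proof of Main result 2]
If $|\lambda|\geq1$, then $L\in HC$ or $L\notin SC$, by Propositions~\ref{contour} and~\ref{easy}(a). If $|\lambda|<1$, then $L\notin HC$ by Proposition~\ref{easy}(b). In this case Proposition~\ref{scalars} and Theorem~\ref{ball} show that $L\in SC$ exactly when $\phi(0)=0$.
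\end{proof}

\section{Supercyclic subspaces of extended eigenoperators}\label{s5}

The third characterization requires no further estimates.

\begin{proof}[Proof of Main result 3]
Let $|\lambda|<1$ and $\phi(0)=0$. Then $L\in SC_\infty$ by Remark~\ref{reduction} and Propositions~\ref{scalars} and~\ref{count}, while $L\notin HC_\infty$ by Proposition~\ref{easy}(b).

Conversely, let $L\in SC_\infty\setminus HC_\infty$. By Proposition~\ref{easy}(a), $\phi$ has a zero. If $|\lambda|\geq1$, Main result 1 shows that $|\lambda|>1$ and that $\phi$ has finitely many zeros, contrary to Theorem~\ref{growth}. So $|\lambda|<1$, and Theorem~\ref{ball} gives $\phi(0)=0$.
\end{proof}

\begin{remark}\label{excluded}
If $\lambda=0$, the range of $L$ consists of constants. Then $L\notin SC$, and the three results hold trivially.

If $\lambda=1$, then either $L$ is scalar and $L\notin SC$, or $L\in HC_\infty$ by \cite{Pe,Sh,Me}. So Main results 2 and 3 remain true. Main result 1 also remains true, except when $\phi(w)=ce^{bw}$ with $b\neq0$: these multiples of translations belong to $HC_\infty$ although $\phi$ has no zeros. The hypothesis $\lambda\neq1$, which is tacit in the statement of that result in \cite{GLR}, is therefore necessary.
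\end{remark}

\begin{thebibliography}{99}

\bibitem{ALR} M. Amouch, F. Le\'on-Saavedra, M.P. Romero de la Rosa, Hypercyclicity of operators that $\lambda$-commute with the Hardy backward shift, arXiv:2307.02271.

\bibitem{AB} S.I. Ansari, P.S. Bourdon, Some properties of cyclic operators, Acta Sci. Math. (Szeged) 63 (1997) 195--207.

\bibitem{AM} R. Aron, D. Markose, On universal functions, J. Korean Math. Soc. 41 (2004) 65--76.

\bibitem{BGLR} I.F.Z. Bensaid, M. Gonz\'alez, F. Le\'on-Saavedra, M.P. Romero de la Rosa, Hypercyclicity of operators that $\lambda$-commute with the differentiation operator on the space of entire functions, J. Funct. Anal. 282 (2022), no. 8, 109391.

\bibitem{BBP} T. Berm\'udez, A. Bonilla, A. Peris, On hypercyclicity and supercyclicity criteria, Bull. Austral. Math. Soc. 70 (2004) 45--54.

\bibitem{BBC} L. Bernal-Gonz\'alez, A. Bonilla, M.C. Calder\'on-Moreno, Compositional hypercyclicity equals supercyclicity, Houston J. Math. 33 (2007) 581--591.

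\bibitem{BCLP} L. Bernal-Gonz\'alez, M.C. Calder\'on-Moreno, J. L\'opez-Salazar, J.A. Prado-Bassas, Hypercyclic subspaces for sequences of finite order differential operators, arXiv:2408.00721.

\bibitem{BMP} J. Bonet, F. Mart\'{\i}nez-Gim\'enez, A. Peris, Universal and chaotic multipliers on spaces of operators, J. Math. Anal. Appl. 297 (2004) 599--611.

\bibitem{Ch} K.C. Chan, Hypercyclicity of the operator algebra for a separable Hilbert space, J. Operator Theory 42 (1999) 231--244.

\bibitem{GS} G. Godefroy, J.H. Shapiro, Operators with dense, invariant, cyclic vector manifolds, J. Funct. Anal. 98 (1991) 229--269.

\bibitem{GLR} M. Gonz\'alez, F. Le\'on-Saavedra, M.P. Romero de la Rosa, Supercyclic properties of extended eigenoperators of the differentiation operator on the space of entire functions, arXiv:2207.13429.

\bibitem{Me} Q. Menet, Hypercyclic subspaces and weighted shifts, Adv. Math. 255 (2014) 305--337.

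\bibitem{Mo} A. Montes-Rodr\'{\i}guez, Banach spaces of hypercyclic vectors, Michigan Math. J. 43 (1996) 419--436.

\bibitem{Pe} H. Petersson, Hypercyclic subspaces for Fr\'echet space operators, J. Math. Anal. Appl. 319 (2006) 764--782.

\bibitem{Sh} S. Shkarin, On the set of hypercyclic vectors for the differentiation operator, Israel J. Math. 180 (2010) 271--283.

\end{thebibliography}

\end{document}
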